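# A short completeness proof for strong call-by-need

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong call-by-need calculus $\lambda_{\sf sn}$ of Balabonski, Lanco and Melquiond is complete: if a λ-term has a β-normal form, then all its reduction sequences in $\lambda_{\sf sn}$ terminate, and their results unfold to that normal form. The known proof goes through two systems of non-idempotent intersection types. We give a short proof that uses no types and imports only the Church–Rosser theorem. We put an identity function in front of every variable occurrence, unfold the explicit substitutions, and count the leftmost β-steps of the resulting pure term. One induction on the reduction rules shows that every step of $\lambda_{\sf sn}$ lowers this count. The same argument shows that $\lambda_{\sf sn}$ never performs more function calls than leftmost reduction.

## 1. Introduction

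Call-by-need delays the evaluation of an argument until it is required, and then shares the result. Its basic correctness property is *completeness*: it finds a result whenever unrestricted β-reduction can. For weak reduction, this was established by rewriting arguments [AF97, MOW98], and later with intersection types [Kes16].

Strong call-by-need also reduces inside abstractions, and aims at full normal forms. The strategy of [BBBK17] was proved complete by a combination of types and rewriting. The abstract machine of [BCD26] is proved complete by showing that it simulates leftmost reduction. Both are deterministic. The calculus $\lambda_{\sf sn}$ of Balabonski, Lanco and Melquiond [BLM23] is more liberal, since it may reduce the body of a function before the function is applied or copied. It does not follow the leftmost order and is not confluent. Its completeness theorem [BLM23, Theorem 4.10] nevertheless covers *every* reduction sequence.

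The proof of that theorem imports two results on non-idempotent intersection types, namely typability and weighted subject reduction. It then introduces a second, annotated type system. Four lemmas, including a subformula property for positive and negative type occurrences, lead to the theorem that reduction happens only at typed positions. A simulation lemma and an inductive description of normal forms finally identify the result. We know of no other proof for this calculus.

This paper proves the same theorem with a measure that can be read off the term: the length of the leftmost reduction of a translation into the pure λ-calculus. The calculus $\lambda_{\sf sn}$ reduces in two modes, and we give each a meaning in terms of this length. A step in mode $\top$ makes a term cheaper. A step in mode $\bot$ makes it cheaper *whatever arguments it is applied to*. Every inference rule of the calculus is valid under this reading, which gives termination and simulation at once.

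Section 2 establishes what we need about the pure λ-calculus. Its ingredients are not new. The length of the leftmost reduction is the measure behind the theory of needed reduction of Barendregt, Kennaway, Klop and Sleep [BKKS87]. Comparing terms by cost, and inserting dummy steps called *ticks*, come from improvement theory [San96, MS99].

Section 3 recalls $\lambda_{\sf sn}$ and proves completeness. Our contribution is the translation of Section 3.3 and the direct interpretation of the reduction rules as improvements (Lemma 3.4). That lemma quantifies over substitutions in the manner of reducibility proofs [Tai67], so it never has to trace positions or residuals.

## 2. The cost of leftmost reduction

In this section all terms are pure λ-terms, written $M,N,P,Q$ and taken up to renaming of bound variables. We write $M\{x\backslash N\}$ for capture-avoiding substitution, and $I$ for $\lambda z.z$. We take for granted the elementary properties of substitution and the Church–Rosser theorem [Bar84]: two β-reducts of a term have a common reduct. In particular, β-normal forms are unique.

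A *stack* $\pi$ is a possibly empty list $N_1,\dots,N_k$ of terms, and $M\pi$ stands for $M\,N_1\cdots N_k$. Weak head reduction is the relation
$$(\lambda x.P)\,Q\,\pi\;\to_h\;P\{x\backslash Q\}\,\pi .$$
It is stable under substitution and under application to further arguments.

The *cost* $\|M\|\in\mathbb N\cup\{\infty\}$ is the number of steps of the leftmost-outermost reduction of $M$. The cost $\|\pi\|$ of a stack is the sum of the costs of its elements. Every term is covered by exactly one of the following equations, which are immediate from the definition:
$$\|x\,\pi\|=\|\pi\|,\qquad \|\lambda x.M\|=\|M\|,\qquad \|M\|=1+\|M'\|\ \text{ if } M\to_h M'. \tag{1}$$

The next two lemmas are classical. We include their proofs so that the whole argument is in view.

**Lemma 2.1 (Monotonicity).** *If $M\to_\beta^* N$, then $\|N\|\le\|M\|$.*

*Proof.* We may assume that $\|M\|$ is finite. We use induction on $\|M\|$, then on the size of $M$.

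- Case $M=x\,M_1\cdots M_k$ or $M=\lambda x.M_1$. Then $N$ has the same shape, with components $N_i$ such that $M_i\to_\beta^*N_i$. The induction hypothesis and (1) conclude.
- Case $M=(\lambda x.P)\,Q\,\pi\to_h H$. Let $(\lambda x.P')\,Q'\,\pi'$ be the last term of the given reduction that is reached without contracting the head redex, and let $H'$ be its $\to_h$-reduct. Since $P,Q,\pi$ reduce componentwise to $P',Q',\pi'$, we have $H\to_\beta^*H'$. We apply the induction hypothesis to $H$. If that last term is $N$, then $\|N\|=1+\|H'\|\le 1+\|H\|=\|M\|$. Otherwise $H\to_\beta^*H'\to_\beta^*N$, and $\|N\|\le\|H\|<\|M\|$. ∎

**Lemma 2.2 (Finite cost).** *If $M$ has a β-normal form, then $\|M\|$ is finite.*

*Proof.* This is the leftmost reduction theorem, and we follow the inductive argument of [Plo75, Loa98, Kas00]. Define $\leadsto$ by three rules:

- $M\leadsto x$ if $M\to_h^*x$;
- $M\leadsto\lambda x.N$ if $M\to_h^*\lambda x.P$ and $P\leadsto N$;
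- $M\leadsto N_1N_2$ if $M\to_h^*P_1P_2$, $P_1\leadsto N_1$ and $P_2\leadsto N_2$.

This relation is reflexive, and $M\to_h^*M'\leadsto N$ implies $M\leadsto N$. An induction on $M\leadsto N$ then shows that $M\{x\backslash P\}\leadsto N\{x\backslash Q\}$ whenever $P\leadsto Q$.

Next, $M\leadsto N\to_\beta N'$ implies $M\leadsto N'$, by induction on $N$. A step inside a proper subterm is handled by the induction hypothesis. For a step at the root of $N=(\lambda x.N_1)N_2$, the rules provide $P_1\leadsto N_1$ and $P_2\leadsto N_2$ with
$$M\to_h^*(\lambda x.P_1)P_2\to_h P_1\{x\backslash P_2\}\leadsto N_1\{x\backslash N_2\}.$$

Hence $M\leadsto N$ when $N$ is the normal form of $M$. It remains to show, by induction on a normal term $N$, that $M\leadsto N$ implies $\|M\|<\infty$. The term $N$ is $\lambda x.N_1$ or $x\,N_1\cdots N_k$. Accordingly, $M\to_h^*\lambda x.M_1$ or $M\to_h^*x\,M_1\cdots M_k$, with $M_i\leadsto N_i$. Each $\|M_i\|$ is finite, and so is $\|M\|$ by (1). ∎

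**Inert terms.** A term $R$ is *inert* if $\|R\,\pi\|=\|R\|+\|\pi\|$ for every stack $\pi$. Variables are inert by (1). If $R$ is inert, then so are $R\,N$ and $I\,R$, because
$$\|R\,N\,\pi\|=(\|R\|+\|N\|)+\|\pi\|,\qquad \|I\,R\,\pi\|=(1+\|R\|)+\|\pi\| .$$

**Improvement.** We define a relation $\succ_\mu$ for each *mode* $\mu\in\{\top,\bot\}$:

- $M\succ_\top N$ if $M\to_\beta^*N$ and $\|M\|\ge 1+\|N\|$;
- $M\succ_\bot N$ if $M\pi\succ_\top N\pi$ for every stack $\pi$.

Here $1+\infty=\infty$, so no finiteness hypothesis is needed before the final theorem. Taking $\pi$ empty shows that $\succ_\bot$ is included in $\succ_\top$.

**Example.** We have $\lambda y.y\,(I\,z)\succ_\top\lambda y.y\,z$. The same does not hold for $\succ_\bot$, since both terms have cost 2 once applied to $\lambda a.b$.

**Lemma 2.3 (Improvement rules).**

- (a) $(\lambda x.M)\,N\succ_\bot M\{x\backslash N\}$.
- (b) *If $M\succ_\mu N\to_\beta^*P$, then $M\succ_\mu P$.*
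- (c) *If $M\succ_\bot M'$, then $M\,N\succ_\bot M'\,N$ and $I\,M\succ_\bot I\,M'$.*
- (d) *If $R$ is inert and $N\succ_\top N'$, then $R\,N\succ_\bot R\,N'$.*
- (e) *If $M\succ_\top M'$, then $\lambda x.M\succ_\top\lambda x.M'$.*
- (f) *If $M\{x\backslash N\}\succ_\bot M'\{x\backslash N\}$ for all $N$, then $\lambda x.M\succ_\bot\lambda x.M'$.*

*Proof.* The required β-reductions are clear, taking $N=x$ in (f), so we only compare costs. Items (a) and (e) follow from (1), and (b) from Lemma 2.1. For (c), use the stack $N,\pi$ and the equality $\|I\,M\,\pi\|=1+\|M\pi\|$. For (d), use $\|R\,N\,\pi\|=\|R\|+\|N\|+\|\pi\|$. In (f), the empty stack is handled by $N=x$ and (e). For a stack $N,\pi$,
$$\|(\lambda x.M)\,N\,\pi\|=1+\|M\{x\backslash N\}\,\pi\|\ \ge\ 2+\|M'\{x\backslash N\}\,\pi\|=1+\|(\lambda x.M')\,N\,\pi\|.\quad ∎$$

## 3. Strong call-by-need calculus $\lambda_{\sf sn}$

### 3.1. Reduction in $\lambda_{\sf sn}$

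We recall the calculus of [BLM23]. Its terms are
$$t,u,s,w\ ::=\ x\mid \lambda x.t\mid t\,u\mid t[x\backslash u],$$
where the explicit substitution $t[x\backslash u]$ binds $x$ in $t$. A *value* $v$ is an abstraction. An *answer* is a term $v[x_1\backslash u_1]\cdots[x_k\backslash u_k]$ with $k\ge0$. The *unfolding* of $t$ is the pure term $t^\star$ given by
$$x^\star=x,\qquad(\lambda x.t)^\star=\lambda x.t^\star,\qquad(t\,u)^\star=t^\star u^\star,\qquad (t[x\backslash u])^\star=t^\star\{x\backslash u^\star\}.$$

Given a set $\varphi$ of variables, called *frozen*, the set $\mathcal S_\varphi$ of *structures* is defined by
$$\frac{x\in\varphi}{x\in\mathcal S_\varphi}\qquad
\frac{t\in\mathcal S_\varphi}{t\,u\in\mathcal S_\varphi}\qquad
\frac{t\in\mathcal S_\varphi}{t[x\backslash u]\in\mathcal S_\varphi}\qquad
\frac{t\in\mathcal S_{\varphi\cup\{x\}}\quad u\in\mathcal S_\varphi}{t[x\backslash u]\in\mathcal S_\varphi}.$$

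Figure 1 defines the judgment $t\xrightarrow{\rho,\varphi,\mu}t'$, which we call a *$\rho$-step at $(\varphi,\mu)$*, together with two auxiliary judgments. The labels $\rho={\sf dB}$ and $\rho={\sf lsv}$ denote actual computation. The label ${\sf id}_x$ detects a free occurrence of $x$ at a reducible position and leaves the term unchanged. The label ${\sf sub}_{x\backslash v}$ replaces such an occurrence by $v$.

| Rule | Premises | Conclusion |
|---|---|---|
| id | | $x\xrightarrow{{\sf id}_x,\varphi,\mu}x$ |
| sub | | $x\xrightarrow{{\sf sub}_{x\backslash v},\varphi,\mu}v$ |
| app-left | $t\xrightarrow{\rho,\varphi,\bot}t'$ | $t\,u\xrightarrow{\rho,\varphi,\mu}t'\,u$ |
| app-right | $t\in\mathcal S_\varphi$ and $u\xrightarrow{\rho,\varphi,\top}u'$ | $t\,u\xrightarrow{\rho,\varphi,\mu}t\,u'$ |
| abs-⊤ | $t\xrightarrow{\rho,\varphi\cup\{x\},\top}t'$ | $\lambda x.t\xrightarrow{\rho,\varphi,\top}\lambda x.t'$ |
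| abs-⊥ | $t\xrightarrow{\rho,\varphi,\bot}t'$ | $\lambda x.t\xrightarrow{\rho,\varphi,\bot}\lambda x.t'$ |
| es-left | $t\xrightarrow{\rho,\varphi,\mu}t'$ | $t[x\backslash u]\xrightarrow{\rho,\varphi,\mu}t'[x\backslash u]$ |
| es-left-S | $t\xrightarrow{\rho,\varphi\cup\{x\},\mu}t'$ and $u\in\mathcal S_\varphi$ | $t[x\backslash u]\xrightarrow{\rho,\varphi,\mu}t'[x\backslash u]$ |
| es-right | $t\xrightarrow{{\sf id}_x,\varphi,\mu}t$ and $u\xrightarrow{\rho,\varphi,\bot}u'$ | $t[x\backslash u]\xrightarrow{\rho,\varphi,\mu}t[x\backslash u']$ |
| dB | $t\to_{\sf dB}t'$ | $t\xrightarrow{{\sf dB},\varphi,\mu}t'$ |
| lsv | $t\xrightarrow{\varphi,\mu}_{\sf lsv}t'$ | $t\xrightarrow{{\sf lsv},\varphi,\mu}t'$ |
| dB-base | | $(\lambda x.t)\,u\to_{\sf dB}t[x\backslash u]$ |
| dB-σ | $t\,u\to_{\sf dB}s'$ | $t[y\backslash w]\,u\to_{\sf dB}s'[y\backslash w]$ |
| lsv-base | $t\xrightarrow{{\sf sub}_{x\backslash v},\varphi,\mu}t'$ and $v$ is a value | $t[x\backslash v]\xrightarrow{\varphi,\mu}_{\sf lsv}t'[x\backslash v]$ |
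| lsv-σ | $t[x\backslash u]\xrightarrow{\varphi,\mu}_{\sf lsv}s'$ | $t[x\backslash u[y\backslash w]]\xrightarrow{\varphi,\mu}_{\sf lsv}s'[y\backslash w]$ |
| lsv-σ-S | $t[x\backslash u]\xrightarrow{\varphi\cup\{y\},\mu}_{\sf lsv}s'$ and $w\in\mathcal S_\varphi$ | $t[x\backslash u[y\backslash w]]\xrightarrow{\varphi,\mu}_{\sf lsv}s'[y\backslash w]$ |

*Figure 1. The rules of $\lambda_{\sf sn}$.*

Bound variables are always fresh. Thus a variable bound in a rule is neither in $\varphi$ nor free in $\rho$. It also captures nothing: $y\notin{\sf fv}(u)$ in dB-σ, $x\notin{\sf fv}(v)$ in lsv-base, and $y\notin{\sf fv}(t)\cup\{x\}$ in the last two rules.

We write $t\to_{\sf sn}t'$ for a ${\sf dB}$-step or an ${\sf lsv}$-step at $(\varphi,\top)$, for any $\varphi$. We call $n$ a *normal form* if it has no such step for some $\varphi\supseteq{\sf fv}(n)$. In [BLM23], the top-level set $\varphi$ contains the free variables of the term being reduced. Since reduction creates no free variable, our definitions include their steps and their normal forms, however that set is chosen.

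### 3.2. Normal forms

We first check that reduction does not stop too early. This section condenses the analysis of normal forms in [BLM23, Section 4.2] by working directly with unfoldings.

**Lemma 3.1 (Answers).** *Let $a$ be an answer.*

- (a) *The term $a\,u$ has a ${\sf dB}$-step at every $(\varphi,\mu)$.*
- (b) *If $t$ has an ${\sf id}_x$-step at $(\varphi,\mu)$, with $x\notin\varphi\cup{\sf fv}(a)$, then $t[x\backslash a]$ has an ${\sf lsv}$-step at $(\varphi,\mu)$.*

*Proof.* Rules dB-σ and lsv-σ remove the substitutions of $a$ one at a time, so it suffices to derive the auxiliary judgments when $a$ is a value $v$. For (a), this is dB-base. For (b), take the derivation of the ${\sf id}_x$-step, with its bound variables fresh for $v$. Follow its label up to an axiom, through the second premise at each use of es-right. Along this branch, replace ${\sf id}_x$ by ${\sf sub}_{x\backslash v}$ and the axiom id by sub, updating the reducts. This derives the premise of lsv-base. ∎

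Say that $t$ is *stuck* at $(\varphi,\mu)$ if it has there no ${\sf dB}$-step, no ${\sf lsv}$-step, and no ${\sf id}_y$-step with $y\notin\varphi$. A normal form $n$ is stuck at $(\varphi,\top)$ for some $\varphi\supseteq{\sf fv}(n)$, since an ${\sf id}_y$-step requires $y$ to be free.

Let ${\rm Nf}_\varphi$ be the set of pure β-normal terms with free variables in $\varphi$. Let ${\rm Ne}_\varphi$ consist of those that are not abstractions. Substituting a member of ${\rm Ne}_\varphi$ for $x$ creates no redex, so it maps ${\rm Nf}_{\varphi\cup\{x\}}$ into ${\rm Nf}_\varphi$ and ${\rm Ne}_{\varphi\cup\{x\}}$ into ${\rm Ne}_\varphi$.

**Lemma 3.2 (Stuck terms).** *If $t$ is stuck at $(\varphi,\mu)$, then one of the following holds:*

- (i) *$t\in\mathcal S_\varphi$ and $t^\star\in{\rm Ne}_\varphi$;*
- (ii) *$t$ is an answer and, if $\mu=\top$, then $t^\star\in{\rm Nf}_\varphi$.*

*In particular, every normal form of $\lambda_{\sf sn}$ unfolds to a β-normal term.*

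*Proof.* By induction on $t$.

- Case $t=x$. Rule id forces $x\in\varphi$, and (i) holds.
- Case $t=\lambda x.s$. This is an answer. If $\mu=\top$, then $s$ is stuck at $(\varphi\cup\{x\},\top)$ by abs-⊤. Both alternatives for $s$ give $s^\star\in{\rm Nf}_{\varphi\cup\{x\}}$, so (ii) holds.
- Case $t=s\,u$. By app-left, $s$ is stuck at $(\varphi,\bot)$. It is not an answer, by Lemma 3.1(a), so it satisfies (i). By app-right, $u$ is then stuck at $(\varphi,\top)$. Hence $u^\star\in{\rm Nf}_\varphi$, and $t$ satisfies (i).
- Case $t=s[x\backslash u]$, where $s$ has no ${\sf id}_x$-step at $(\varphi,\mu)$. By es-left, $s$ is stuck at $(\varphi,\mu)$. If $s$ is a structure or an answer, then so is $t$. If $s^\star\in{\rm Nf}_\varphi$, then $x$ is not free in $s^\star$, and $t^\star=s^\star$. Thus $t$ satisfies the same alternative as $s$.
- Case $t=s[x\backslash u]$, where $s$ has an ${\sf id}_x$-step at $(\varphi,\mu)$. By es-right, $u$ is stuck at $(\varphi,\bot)$. It is not an answer, by Lemma 3.1(b), so $u\in\mathcal S_\varphi$ and $u^\star\in{\rm Ne}_\varphi$. By es-left-S, $s$ is stuck at $(\varphi\cup\{x\},\mu)$. The alternative satisfied by $s$ passes to $t$, by the last rule for structures and the remark on substitution above. ∎

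### 3.3. Completeness

An ${\sf lsv}$-step does not change the unfolding of a term, so $\|t^\star\|$ cannot decrease at every step. We therefore charge one unit for each access to a variable. The *ticked unfolding* $t^\circ$ is the pure term given by
$$x^\circ=I\,x,\qquad(\lambda x.t)^\circ=\lambda x.t^\circ,\qquad(t\,u)^\circ=t^\circ u^\circ,\qquad (t[x\backslash u])^\circ=t^\circ\{x\backslash u^\circ\}.$$
An induction on $t$ gives $t^\circ\to_\beta^*t^\star$. Our measure is $\|t^\circ\|$.

An *environment* $\theta$ is a simultaneous substitution of pure terms for finitely many variables. We write $M\theta$ for its action on $M$. The environment $\theta;x\mapsto N$ sends $x$ to $N$ and agrees with $\theta$ elsewhere. With $z$ fresh, we have
$$\begin{aligned}
x^\circ\theta&=I\,\theta(x), &\qquad (\lambda x.t)^\circ\theta&=\lambda z.\,t^\circ(\theta;x\mapsto z),\\
(t\,u)^\circ\theta&=(t^\circ\theta)\,(u^\circ\theta), & (t[x\backslash u])^\circ\theta&=t^\circ(\theta;x\mapsto u^\circ\theta).
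\end{aligned}\tag{2}$$

**Lemma 3.3 (Structures are inert).** *If $t\in\mathcal S_\varphi$ and $\theta(y)$ is inert for all $y\in\varphi$, then $t^\circ\theta$ is inert.*

*Proof.* By induction on $t\in\mathcal S_\varphi$, using (2). The first two rules follow from the inertness of $I\,R$ and $R\,N$ for inert $R$. For the last two, apply the induction hypothesis with $\theta;x\mapsto u^\circ\theta$. This environment is still inert on $\varphi$, since $x\notin\varphi$. In the last rule it is also inert on $x$, by the induction hypothesis on $u$. ∎

A step inside an explicit substitution changes what its variable stands for. We therefore use two environments, one before the step and one after. A pair $(\theta,\theta')$ *fits* $(\rho,\varphi)$ when:

- **(F1)** $\theta(y)\to_\beta^*\theta'(y)$ for every variable $y$;
- **(F2)** $\theta(y)$ is inert for every $y\in\varphi$;
- **(F3)** if $\rho={\sf id}_x$ then $x^\circ\theta\succ_\bot x^\circ\theta'$, and if $\rho={\sf sub}_{x\backslash v}$ then $x^\circ\theta\succ_\bot v^\circ\theta'$.

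Condition (F1) implies $u^\circ\theta\to_\beta^*u^\circ\theta'$ for every $u$. Conditions (F2) and (F3) involve only the variables of $\varphi$ and $\rho$, which gives the following extension property.

> **(E)** Let $(\theta,\theta')$ fit $(\rho,\varphi)$, let $x$ be fresh for $\rho$ and $\varphi$, and let $N\to_\beta^*N'$. Then the pair $(\theta;x\mapsto N,\ \theta';x\mapsto N')$ fits $(\rho,\varphi)$. If $N$ is inert, it also fits $(\rho,\varphi\cup\{x\})$.

**Lemma 3.4 (Steps are improvements).** *If $t\xrightarrow{\rho,\varphi,\mu}t'$ and $(\theta,\theta')$ fits $(\rho,\varphi)$, then $t^\circ\theta\succ_\mu t'^\circ\theta'$.*

*Proof.* By induction on the derivation, for all $\theta$ and $\theta'$. The induction includes the auxiliary judgments. We read $\to_{\sf dB}$ as a ${\sf dB}$-step at any $(\varphi,\mu)$, and $\xrightarrow{\varphi,\mu}_{\sf lsv}$ as an ${\sf lsv}$-step at $(\varphi,\mu)$, so that rules dB and lsv are immediate. Terms are named as in Figure 1, and the letters (a)–(f) refer to Lemma 2.3. We use (2) and the inclusion of $\succ_\bot$ in $\succ_\mu$ without mention.

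- Cases id and sub. The claim is (F3).

- Case app-left. The induction hypothesis gives $t^\circ\theta\succ_\bot t'^\circ\theta'$. By (c),
$$(t^\circ\theta)(u^\circ\theta)\succ_\bot(t'^\circ\theta')(u^\circ\theta)\to_\beta^*(t'^\circ\theta')(u^\circ\theta'),$$
and (b) concludes.

- Case app-right. The term $t^\circ\theta$ is inert by Lemma 3.3, and the induction hypothesis gives $u^\circ\theta\succ_\top u'^\circ\theta'$. By (d),
$$(t^\circ\theta)(u^\circ\theta)\succ_\bot(t^\circ\theta)(u'^\circ\theta')\to_\beta^*(t^\circ\theta')(u'^\circ\theta'),$$
and (b) concludes.

- Case abs-⊤. A fresh variable $z$ is inert. By (E) and the induction hypothesis, $t^\circ(\theta;x\mapsto z)\succ_\top t'^\circ(\theta';x\mapsto z)$. Apply (e).

- Case abs-⊥. By (E) and the induction hypothesis, $t^\circ(\theta;x\mapsto N)\succ_\bot t'^\circ(\theta';x\mapsto N)$ for every $N$. For $z$ fresh, these two terms result from applying $\{z\backslash N\}$ to the bodies $t^\circ(\theta;x\mapsto z)$ and $t'^\circ(\theta';x\mapsto z)$. Apply (f).

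- Cases es-left and es-left-S. By (E), the pair $(\theta;x\mapsto u^\circ\theta,\ \theta';x\mapsto u^\circ\theta')$ fits $(\rho,\varphi)$. When $u\in\mathcal S_\varphi$, it also fits $(\rho,\varphi\cup\{x\})$, by Lemma 3.3. The induction hypothesis for this pair is the claim.

- Case es-right. Let $U=u^\circ\theta$ and $U'=u'^\circ\theta'$. The induction hypothesis on the second premise gives $U\succ_\bot U'$. Hence $U\to_\beta^*U'$, and $I\,U\succ_\bot I\,U'$ by (c). Since $x\notin\varphi$, the pair $(\theta;x\mapsto U,\ \theta';x\mapsto U')$ fits $({\sf id}_x,\varphi)$. The induction hypothesis on the first premise, for this pair, is the claim.

- Case dB-base. By (a),
$$((\lambda x.t)\,u)^\circ\theta\succ_\bot(t[x\backslash u])^\circ\theta\to_\beta^*(t[x\backslash u])^\circ\theta',$$
and (b) concludes.

- Case lsv-base. Let $V=v^\circ\theta$ and $V'=v^\circ\theta'$. The pair $(\theta;x\mapsto V,\ \theta';x\mapsto V')$ satisfies (F1) and (F2). Since $x\notin{\sf fv}(v)$, condition (F3) for this pair and ${\sf sub}_{x\backslash v}$ reads $I\,V\succ_\bot V'$. This holds by (a) and (b). The induction hypothesis for this pair is the claim.

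- Cases dB-σ, lsv-σ and lsv-σ-S. The premise reduces a term $s$ to $s'$, and the conclusion reduces a term $s_0$ to $s'[y\backslash w]$. By freshness of $y$,
$$(t[y\backslash w]\,u)^\circ=((t\,u)[y\backslash w])^\circ\quad\text{and}\quad(t[x\backslash u[y\backslash w]])^\circ=(t[x\backslash u][y\backslash w])^\circ$$
in the respective rules. So $s_0^\circ=(s[y\backslash w])^\circ$, and the argument for es-left and es-left-S applies with $[y\backslash w]$ in place of $[x\backslash u]$. ∎

The theorem follows. We state it for all terms. It applies in particular to every weakly normalizing pure λ-term $t$, for which $t^\star=t$.

**Theorem 3.5 (Completeness).** *Suppose that $t^\star$ has a β-normal form $n_\beta$. Then $\|t^\circ\|$ is finite and bounds the length of every $\to_{\sf sn}$-reduction from $t$, so $t$ is strongly normalizing in $\lambda_{\sf sn}$. Every normal form $n$ of $t$ in $\lambda_{\sf sn}$ satisfies $n^\star=n_\beta$.*

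*Proof.* Variables are inert, so the pair of identity environments fits $({\sf dB},\varphi)$ and $({\sf lsv},\varphi)$ for every $\varphi$. By Lemma 3.4,
$$s\to_{\sf sn}s'\quad\text{implies}\quad s^\circ\to_\beta^*s'^\circ\ \text{ and }\ \|s^\circ\|\ge1+\|s'^\circ\|. \tag{3}$$
Since $t^\circ\to_\beta^*t^\star\to_\beta^*n_\beta$, the cost $\|t^\circ\|$ is finite by Lemma 2.2. The bound follows from (3).

If $t\to_{\sf sn}^*n$ with $n$ a normal form, then (3) gives $t^\circ\to_\beta^*n^\circ\to_\beta^*n^\star$. The term $n^\star$ is β-normal by Lemma 3.2. Thus $n^\star$ and $n_\beta$ are both β-normal forms of $t^\circ$, and they are equal. ∎

The converse, soundness, needs no further work. If any term $t$ reduces to a normal form $n$, then $t^\circ$ β-reduces both to $t^\star$ and to the β-normal term $n^\star$. By Church–Rosser, $n^\star$ is the β-normal form of $t^\star$.

**Example.** Let $v=\lambda y.(\lambda z.z)\,y$ and $v'=\lambda y.z[z\backslash y]$, so that $\|v^\circ\|=3$ and $\|v'^\circ\|=2$. The counterexample to confluence in [BLM23] consists of the two reductions
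$$\begin{aligned}
(\lambda x.x)\,v&\to_{\sf sn}x[x\backslash v]\to_{\sf sn}v[x\backslash v]\to_{\sf sn}v'[x\backslash v],\\
(\lambda x.x)\,v&\to_{\sf sn}x[x\backslash v]\to_{\sf sn}x[x\backslash v']\to_{\sf sn}v'[x\backslash v'].
\end{aligned}$$
Along each of them the measure takes the values $5,4,3,2$, and both results unfold to $\lambda y.y$.

The ticks were needed only in case lsv-base. Removing them gives a sharper bound on the number of function calls.

**Corollary 3.6 (Function calls).** *A $\to_{\sf sn}$-reduction from $t$ contains at most $\|t^\star\|$ ${\sf dB}$-steps.*

*Proof.* Replace $\circ$ by $\star$ in (2), in (F3) and in Lemmas 3.3 and 3.4, dropping $I$ throughout. Every case except lsv-base remains valid. The derivation of a ${\sf dB}$-step involves only the labels ${\sf dB}$ and ${\sf id}_x$, so it never uses that rule. A ${\sf dB}$-step from $s$ to $s'$ therefore satisfies $\|s^\star\|\ge1+\|s'^\star\|$.

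An ${\sf lsv}$-step satisfies $s^\star=s'^\star$. This follows by induction on the derivation, together with the statement that a ${\sf sub}_{x\backslash v}$-step satisfies $s^\star\theta=s'^\star\theta$ whenever $\theta(x)=v^\star\theta$. ∎

## 4. Conclusion

Completeness of $\lambda_{\sf sn}$ follows from reading its annotations as statements about cost. A structure pays for all of its arguments, a step in mode $\top$ saves work, and a step in mode $\bot$ saves work under every stack. With this reading, Lemmas 3.3 and 3.4 and the elementary facts of Section 2 replace both type systems, their metatheory, and the separate simulation lemma.

The bounds of Theorem 3.5 and Corollary 3.6 hold for every restriction of $\lambda_{\sf sn}$, including the calculus $\lambda_{\sf sn+}$ of [BLM23]. The diamond and minimality properties of that restriction are separate results, which we have not revisited. The present proof has not been mechanized. It uses only substitution, arithmetic and induction, so it could be a natural addition to the Abella development of [BLM23], which covers soundness but not completeness.
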